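\documentclass[11pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Hb}{\overline H}
\newcommand{\point}{\medskip\noindent$\bullet$\ }

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}
\title{\Large\bf A Short Proof of the Generic Degeneracy of\\
Effective Hamiltonians in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu showed that, for a generic potential $V\in C^k(\T^2)$ with $k\ge 2$, the
effective Hamiltonian of $\frac12|p|^2+V(x)$ is locally a function of one
variable on a dense open set. We give an elementary proof by truncating
subsolutions near a shortest closed curve. It uses no Aubry--Mather theory and
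works for all $0\le k\le\infty$.
\end{abstract}

\section{Introduction}

Let $V$ be a continuous $\Z^2$-periodic function. By the homogenization theorem
of Lions, Papanicolaou and Varadhan \cite{LPV}, the limit as $\epsilon\to0$ of
the equation
\[
u^\epsilon_t+\tfrac12|Du^\epsilon|^2+V(x/\epsilon)=0
\]
is $u_t+\Hb_V(Du)=0$. The value $\Hb_V(p)$ of the \emph{effective Hamiltonian}
is the only constant for which the cell problem
\begin{equation}\label{cell}
\tfrac12|p+Dv|^2+V(x)=\Hb_V(p)
\end{equation}
admits a periodic viscosity solution. Equivalently (see \cite{CIPP,Tran}),
\begin{equation}\label{infmax}
\Hb_V(p)=\inf_{\phi\in C^1(\T^2)}\ \max_{x\in\T^2}
\Big(\tfrac12|p+D\phi(x)|^2+V(x)\Big).
\end{equation}
Thus $\Hb_V$ is convex and stays within a bounded distance of $\frac12|p|^2$.
Its local shape, however, is typically far from that of a paraboloid. For
$2\le k<\infty$, the following is the main theorem of Yu \cite{Yu}.

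\begin{theo}\label{main}
Let $k\in\{0,1,2,\dots\}\cup\{\infty\}$. Every $V$ in a residual set
$\mathcal G\subset C^k(\T^2)$ has the following property. There are open discs
$O_i\subset\R^2$, unit vectors $q_i$ and convex functions $f_i:\R\to\R$,
$i\ge1$, such that

(1) the open set $\bigcup_{i\ge1}O_i$ is dense in $\R^2$;

(2) $\Hb_V(p)=f_i(q_i\cdot p)$ for all $i\ge1$ and $p\in O_i$.
\end{theo}

The proof in \cite{Yu} rests on the structure theory of minimal geodesics on
$\T^2$ \cite{B1}, the $C^1$ regularity of the level curves of $\Hb_V$ \cite{C},
Bangert's description of their edges \cite{B2}, and strict convexity across
level curves \cite{EG}. To these it adds an analysis of barriers and
heteroclinic orbits between periodic orbits, and a genericity argument.

The other closest work is Massart's \cite{M2}. He proves that, for generic
$C^\infty$ potentials on a closed surface, the Aubry set is a hyperbolic
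periodic orbit or fixed point for a dense open set of cohomology classes. His
main tool is the upper semicontinuity of the Aubry set \cite{Be,FFR}. The same
tool is used in \cite{Yu2} to shorten the proof of Bangert's criterion for an
edge.

None of these results is needed below. We start from \eqref{infmax} and never
use the Hamiltonian flow, which is why $k=0,1$ are allowed. The argument has
three parts.
\begin{itemize}
\item[(a)] A convex function on a disc either depends on one variable only or
has a subgradient of rational direction (Lemma \ref{convex}). The first case is
already what we want, so edges of irrational slope need not be excluded.
\item[(b)] A nonzero subgradient of rational direction produces a simple closed
curve along which the subsolution inequality is sharp (Lemma \ref{loop}).
\item[(c)] Once $V$ is lowered off this curve, the effective Hamiltonian
depends locally on one variable, and so do those of all uniformly close
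potentials (Lemma \ref{lock}). This follows from one explicit test function,
\eqref{test}.
\end{itemize}

Several ingredients are borrowed. Part (b) is classical and goes back to Hedlund
\cite{H}; we include a proof. Penalizing the complement of a minimizing orbit by
a potential is Ma\~n\'e's device \cite{Mane}. That closed one-forms vanishing
near the Aubry set give flat directions of $\Hb_V$ is due to Massart \cite{M1},
who also uses the density of points with a subgradient of rational direction.
Part (c) is a relative of \cite[Lemma 3.2]{M2}, which concerns $C^2$
perturbations. Taking maxima and minima of subsolutions is standard; see
\cite{TY2} for a recent truncation argument with a different aim. Our
contribution is the test function \eqref{test}, which replaces both the
heteroclinic analysis and the semicontinuity theorem, together with the use of
(a) inside the Baire argument.

\medskip
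\noindent{\bf Notation and terminology:}

\point Functions on $\T^2=\R^2/\Z^2$ are identified with periodic functions on
$\R^2$. Discs are open, and $B_r(p)$ is the disc with center $p$ and radius $r$.

\point The real multiples of elements of $\Z^2$, including $0$, are called
\emph{rational vectors}.

\point A \emph{loop} is a Lipschitz curve $\gamma:[0,T]\to\R^2$ whose
\emph{class} $[\gamma]=\gamma(T)-\gamma(0)$ lies in $\Z^2$. It is \emph{simple}
if its projection to $\T^2$ is injective on $[0,T)$.

\point For $0\le a\in C(\T^2)$ and a Lipschitz curve $\gamma:[0,T]\to\R^2$, we
write $L_a(\gamma)=\int_0^Ta(\gamma)|\dot\gamma|\,dt$.

\point A convex function $F:\R^2\to\R$ is \emph{1d on the disc} $B=B_r(p_0)$ if,
for some unit vector $q$, it is constant on each chord of $B$ perpendicular to
$q$. In that case $F(p)=f(q\cdot p)$ on $B$, where
$f(s)=F\big(p_0+(s-q\cdot p_0)q\big)$ is convex on $\R$.

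\section{Preliminary}

This section collects the standard facts that we need, with their proofs.

\subsection{Subsolutions}

\point {\bf Property 1: Dependence on $p$ and $V$.} It is immediate from
\eqref{infmax} that $\Hb_V$ is convex, with minimum $\Hb_V(0)=\max V$. Likewise,
$W\le V$ implies $\Hb_W\le\Hb_V$, and $|\Hb_V-\Hb_W|\le\|V-W\|_\infty$ for all
$V,W$. In particular, $\Hb_V(p)$ is continuous in $(p,V)\in\R^2\times C(\T^2)$.

\point {\bf Property 2: Sublevel sets.} Let $c\ge\max V$ and $a=\sqrt{2(c-V)}$.
Then
\[
\Hb_V(p)\le c\quad\Longleftrightarrow\quad
|p+Dv|\le a\ \text{ a.e.\ for some Lipschitz function $v$ on $\T^2$.}
\]
For ``$\Rightarrow$'', take a solution of \eqref{cell}. For ``$\Leftarrow$'',
insert mollifications of $v$ into \eqref{infmax}.

\point {\bf Property 3: Growth along curves.} Let $0\le a\in C(\T^2)$, and let
$u$ be Lipschitz on $\R^2$ with $|Du|\le a$ a.e. By mollification, every
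Lipschitz curve $\gamma:[0,T]\to\R^2$ satisfies
\begin{equation}\label{growth}
u(\gamma(T))-u(\gamma(0))\le L_a(\gamma).
\end{equation}
Taking $u=p\cdot x+v$ with $v$ from Property 2, we find that if $\Hb_V(p)\le c$
and $a=\sqrt{2(c-V)}$, then
\begin{equation}\label{loopineq}
p\cdot[\gamma]\le L_a(\gamma)\quad\text{for every loop $\gamma$.}
\end{equation}

\subsection{Shortest loops}

Let $a\in C(\T^2)$ be positive. Denote by $d(x,y)$ the infimum of $L_a$ over
curves from $x$ to $y$. Since $a$ is continuous, polygonal curves give the same
infimum. Put
\[
\ell(z)=\min\{L_a(\gamma):\ [\gamma]=z\},\qquad z\in\Z^2 .
\]
The minimum is attained, by the Arzel\`a--Ascoli theorem, and
$|z|\min a\le\ell(z)\le|z|\max a$. The next lemma is essentially Hedlund's
\cite{H}.

\begin{lem}\label{norm}
The function $\ell$ is the restriction to $\Z^2$ of a norm on $\R^2$.
\end{lem}

\begin{proof}
Let $z\ne0$, and let $x$ be the initial point of a minimizing loop of class $z$.
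We claim that
\[
n\ell(z)\le d(0,nz)\le n\ell(z)+2d(0,x)\qquad\text{for all integers }n\ge1.
\]
For the upper bound, run through that loop $n$ times. For the lower bound,
project a polygonal curve from $0$ to $nz$ to the cylinder $\R^2/\Z z$. The
result is a closed walk in a finite embedded graph, with winding number $n$.
Cutting at repeated vertices splits it into simple closed curves and edges
traversed back and forth. The cylinder is a punctured plane, so by the Jordan
curve theorem each piece has winding number $0$ or $\pm1$. Hence at least $n$
pieces have winding number $1$, and each of these lifts to a loop of class $z$.
This proves the claim.

Thus $\ell(z)=\lim_{n\to\infty}d(0,nz)/n$. Since $d$ is a $\Z^2$-invariant
metric, $\ell$ is subadditive and $\ell(mz)=|m|\ell(z)$ for $m\in\Z$. Now extend
$\ell$ to $\Q^2$ by homogeneity and to $\R^2$ by continuity.
\end{proof}

\subsection{Convex functions}

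\begin{lem}\label{convex}
If a convex function $F:\R^2\to\R$ is not 1d on a disc $B$, then $\partial F(p)$
contains a rational vector for some $p\in B$.
\end{lem}

\begin{proof}
Suppose that no subgradient at a point of $B$ is rational; in particular, none
is zero. A connected subset of the unit circle without rational vectors has at
most one point. So for $p\in B$, all elements of the convex set $\partial F(p)$
have the same direction $q(p)$. The map $q$ is continuous, because $\partial F$
is locally bounded and has closed graph. Hence $q(B)$ is connected, and it too
is a single point $q$. Then $DF$ is parallel to $q$ a.e.\ in $B$, so $F$ is 1d
on $B$.
\end{proof}

\section{Proof of Theorem \ref{main}}

In the two lemmas of this section we fix $V\in C(\T^2)$ and $p_0\in\R^2$ with
\[
c_0=\Hb_V(p_0)>\max V,
\]
and we let $d$ and $\ell$ be associated with $a=\sqrt{2(c_0-V)}$.

\begin{lem}\label{loop}
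If $\partial\Hb_V(p_0)$ contains a rational vector, then there is a simple loop
$\gamma$ with
\begin{equation}\label{sharp}
L_a(\gamma)=p_0\cdot[\gamma]>0.
\end{equation}
\end{lem}

\begin{proof}
Since $p_0$ does not minimize $\Hb_V$, the subgradient has the form $\lambda z$
with $\lambda>0$ and $z\in\Z^2\setminus\{0\}$. By Lemma \ref{norm} there is
$p\in\R^2$ with $p\cdot z=\ell(z)$ and $p\cdot y\le\ell(y)$ for all $y\in\Z^2$.
Set
\[
u(x)=\inf_{y\in\Z^2}\{p\cdot y+d(y,x)\}.
\]
As $d(y,0)\ge\ell(-y)\ge-p\cdot y$, we have $u(0)=0$. So $u$ is finite and
$|u(x)-u(x')|\le d(x,x')$, which gives $|Du|\le a$ a.e. Moreover, $u-p\cdot x$
is periodic. By Property 2,
\[
\lambda z\cdot(p-p_0)\le\Hb_V(p)-c_0\le0.
\]
Hence $\ell(z)=p\cdot z\le p_0\cdot z$, and \eqref{loopineq} yields
$\ell(z)=p_0\cdot z$.

Now replace $z$ by a nonzero integer vector with the same property
$\ell(z)=p_0\cdot z$ and with $\ell(z)$ least possible. Let $\gamma$ be a
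minimizing loop of class $z$, parametrized by arclength. If $\gamma$ were not
simple, it would split at a double point into two loops $\gamma_1,\gamma_2$ of
positive length. By \eqref{loopineq},
\[
p_0\cdot[\gamma_j]\le\ell([\gamma_j])\le L_a(\gamma_j),\qquad j=1,2.
\]
The left sides and the right sides both add up to $\ell(z)$, so equality holds
throughout. Then $0<\ell([\gamma_1])=p_0\cdot[\gamma_1]<\ell(z)$, contrary to
the choice of $z$.
\end{proof}

The following lemma is the main step.

\begin{lem}\label{lock}
Let $\gamma:[0,T]\to\R^2$ be a simple loop satisfying \eqref{sharp}, and let
$\Gamma$ be its image in $\T^2$. Suppose that $W\in C(\T^2)$ satisfies
\[
W=V\ \text{ on }\Gamma,\qquad W<V\ \text{ on }\T^2\setminus\Gamma.
\]
Then for all small $r>0$, the function $\Hb_{W_1}$ is 1d on $B_r(p_0)$ whenever
$W_1\in C(\T^2)$ and $\|W_1-W\|_\infty<r$.
\end{lem}

\begin{proof}
Let $z=[\gamma]$ and let $e$ be a unit vector perpendicular to $z$. It is enough
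to show that, for small $r$,
\begin{equation}\label{goal}
\Hb_{W_1}(p_2)\le\Hb_{W_1}(p_1)\quad
\text{whenever $p_1,p_2\in B_r(p_0)$ and $p_2=p_1+te$, $t\in\R$,}
\end{equation}
because $p_1$ and $p_2$ can be exchanged. Below, $o(1)$ denotes a quantity that
tends to $0$ with $r$, uniformly in $x$, $W_1$, $p_1$, $p_2$ and the function
$v_1$ chosen next.

We have $\Hb_W(p_0)\le c_0$, since $W\le V$. In fact equality holds: otherwise
\eqref{loopineq} for $W$ would give $p_0\cdot z<L_a(\gamma)$, since $W=V$ on
$\Gamma$. By Property 1, the functions
\[
b=\sqrt{2(c_0-W)},\qquad b_1=\sqrt{2\big(\Hb_{W_1}(p_1)-W_1\big)}
\]
therefore satisfy $b_1=b+o(1)$. Note that $b=a$ on $\Gamma$ and $b>a$ off
$\Gamma$. Property 2 provides Lipschitz functions $v_0,v_1$ on $\T^2$ with
\[
|p_0+Dv_0|\le a,\qquad |p_1+Dv_1|\le b_1\qquad\text{a.e.}
\]
Add a constant to $v_1$ so that $g=v_1-v_0$ vanishes at $\gamma(0)$, and hence
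at $\gamma(T)$.

\medskip
{\bf Step 1: Two functions $\psi$ and $\chi$, independent of $r$.} Since
$\gamma$ is simple, the only integer vectors that are differences of two points
of $\gamma([0,T])$ are $0$ and $\pm z$. By compactness, the same holds for a
small open neighborhood of $\gamma([0,T])$ in $\R^2$. As $e\cdot z=0$, the
function $e\cdot x$ on this neighborhood descends to a neighborhood of $\Gamma$
in $\T^2$. Multiplying by a cutoff function, we get $\psi\in C^\infty(\T^2)$
with
\[
D\psi=e\quad\text{on an open set }U\supset\Gamma.
\]
Next take a smooth $\chi\ge0$, supported in $U$ and equal to a positive constant
near $\Gamma$. The support of $D\chi$ is compact and misses $\Gamma$. After
multiplying $\chi$ by a small positive number, we thus have
\begin{equation}\label{room}
a+|D\chi|<b\quad\text{on }\T^2\setminus\Gamma.
\end{equation}

{\bf Step 2: $g$ is small near $\Gamma$.} Let $u=p_0\cdot x+v_0$. By
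\eqref{sharp}, inequality \eqref{growth} for $u$ is an equality on $\gamma$, and
hence on every subarc $\sigma$ of $\gamma$. Also $|D(u+g)|\le b_1+r$ a.e.
Applying \eqref{growth} to $u+g$ and subtracting, we see that the increment of
$g$ along $\sigma$ is at most
\[
L_{b_1+r}(\sigma)-L_a(\sigma)=o(1),
\]
uniformly in $\sigma$, since $b=a$ on $\Gamma$. The subarcs $\gamma|_{[0,s]}$
and $\gamma|_{[s,T]}$ give $g(\gamma(s))\le o(1)$ and $-g(\gamma(s))\le o(1)$.
So $\max_\Gamma|g|=o(1)$. Moreover, $|Dg|\le a+b_1+r$ stays bounded as $r\to0$,
and $\chi$ is a positive constant near $\Gamma$. Hence there is an open set
$N\supset\Gamma$, independent of $r$, $W_1$, $p_1$ and $v_1$, such that for all
small $r$,
\begin{equation}\label{near}
|g|<\chi\quad\text{on }N.
\end{equation}

{\bf Step 3: Truncation.} Define a Lipschitz function on $\T^2$ by
\begin{equation}\label{test}
v_2=v_0+\max\{-\chi,\min\{g,\chi\}\}-t\psi.
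\end{equation}
The open set $\{|g|<\chi\}$ lies in $U$, and $v_2=v_1-t\psi$ there. So a.e.\ on
this set,
\[
|p_2+Dv_2|=|p_1+te+Dv_1-te|\le b_1.
\]
At every other point, $v_2$ equals one of the two functions $v_0\pm\chi-t\psi$.
Two Lipschitz functions have the same gradient a.e.\ on the set where they
agree. Since $|p_2-p_0|<r$ and $|t|<2r$, it follows that a.e.\ on
$\{|g|\ge\chi\}$,
\[
|p_2+Dv_2|\le a+|D\chi|+r+2r\|D\psi\|_\infty .
\]
By \eqref{near}, this set lies in the fixed compact set $\T^2\setminus N$, on
which $b-a-|D\chi|$ has a positive lower bound by \eqref{room}. As $b_1=b+o(1)$,
the right side is at most $b_1$ there when $r$ is small.

Thus $|p_2+Dv_2|\le b_1$ a.e.\ on $\T^2$, and Property 2 gives \eqref{goal}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
For a disc $B$, let
\[
E(B)=\{V\in C^k(\T^2):\ \Hb_V\text{ is 1d on some disc contained in }B\},
\]
and let $E(B)^\circ$ be its interior in $C^k(\T^2)$.

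\medskip
\noindent{\bf Claim:} $E(B)^\circ$ is dense in $C^k(\T^2)$.

\medskip
Let $\mathcal O\subset C^k(\T^2)$ be open and nonempty. If
$\mathcal O\subset E(B)$, then $\mathcal O\subset E(B)^\circ$. Otherwise pick
$V\in\mathcal O\setminus E(B)$. Then $\Hb_V$ is not constant on $B$, so
$\Hb_V>\max V$ on some disc $B'\subset B$. Since $\Hb_V$ is not 1d on $B'$,
Lemma \ref{convex} gives a point $p_0\in B'$ with a rational subgradient.
Lemma \ref{loop} then gives a simple loop satisfying \eqref{sharp}. Its image
$\Gamma$, like any closed subset of $\T^2$, is the zero set of a smooth function
$\theta\ge0$. For small $\epsilon>0$, the potential $W=V-\epsilon\theta$ lies in
$\mathcal O$. By Lemma \ref{lock}, with $r$ so small that $B_r(p_0)\subset B$,
it also lies in $E(B)^\circ$. This proves the claim.

Let $D_1,D_2,\dots$ be the discs with center in $\Q^2$ and rational radius. By
the claim,
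\[
\mathcal G=\bigcap_{i\ge1}E(D_i)^\circ
\]
is residual. If $V\in\mathcal G$, then each $D_i$ contains a disc $O_i$ on which
$\Hb_V$ is 1d, which is (2). Every nonempty open subset of $\R^2$ contains some
$D_i$, which gives (1).
\end{proof}

\begin{rmk}
The vectors $q_i$ can be taken rational. If $\Hb_V\equiv\max V$ on $O_i$, any
direction will do. Otherwise a level curve $\{\Hb_V=c\}$ with $c>\max V$
contains a segment perpendicular to $q_i$. Such level curves contain no segment
of irrational slope, by \cite{B2} for smooth $V$ and by \cite{TY} for continuous
$V$. This fact plays no role in the proof above.
\end{rmk}

\begin{rmk}
On the way to Theorem \ref{main}, Yu \cite{Yu} proves that for \emph{every}
$V\in C^2(\T^2)$, the function $\Hb_V$ is 1d near each interior point of an edge
of a level curve above the minimum. Our argument bypasses this statement and
does not reprove it.
\end{rmk}

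\end{document}
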